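\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\epsilon}

\title{Homological Connectivity Games\\ on $k$-dimensional Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maker and Breaker alternately claim $k$-dimensional faces of the simplex
on $n$ vertices, Maker one face at a time and Breaker $b$ faces. Let $Y$
consist of the $(k-1)$-skeleton together with the faces of Maker, who wins
if $H_{k-1}(Y;\Z)=0$. We prove that for each fixed $k\ge 1$, the largest
$b$ for which Maker has a winning strategy is
$$(1+o(1))\,\frac{n}{k\log n}\,.$$
This is the reciprocal of the threshold probability for the same property
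in random complexes. More generally, we find the asymptotic threshold bias
on every coboundary expander of superlogarithmic degree.
\end{abstract}

\section{Introduction}

In the connectivity game with bias $b$, Maker and Breaker alternately claim
free edges of the complete graph $K_n$. In each round Maker takes one edge
and Breaker takes $b$ edges, and Maker wins if his edges contain a spanning
tree. All logarithms below are natural. Chv\'atal and Erd\H{o}s \cite{CE}
proved that the \emph{threshold bias}, the largest $b$ for which Maker
wins, has order $n/\log n$. Beck \cite{Beck} raised their lower bound to
$(\log 2-o(1))\,n/\log n$, and Gebauer and Szab\'o \cite{GS} showed that
the threshold bias is
$$(1+o(1))\,\frac{n}{\log n}\,.$$
Thus perfect play and random play have asymptotically the same threshold.
This phenomenon is known as the random graph intuition. It was later
established for the Hamiltonicity game \cite{Kri} and for games played on
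random graphs \cite{FGKN}. Bennett, Frieze and Pegden \cite{BFP} extended
the minimum degree theorem of \cite{GS} to uniform hypergraphs.

The probabilistic side of this correspondence is understood in every
dimension. The $(k-1)$-st homology of a random $k$-complex on $n$ vertices
vanishes at $p=k\log n/n$. For finite coefficient groups this is due to
Linial and Meshulam \cite{LM} and to Meshulam and Wallach \cite{MW}. For
integer coefficients it was proved up to a constant factor in \cite{HKP},
for $k=2$ in \cite{LP}, and for all $k$ in \cite{NP}. Here we determine the
threshold bias of the corresponding game, and find that the random graph
intuition holds in all dimensions.

We first fix some notation. Let $X$ be a finite pure $k$-dimensional
simplicial complex, $k\ge1$. Its $k$-faces are called \emph{facets} and its
$(k-1)$-faces \emph{ridges}, and each is given an orientation. Let $N$ be
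the number of ridges, $\deg(\sigma)$ the number of facets containing the
ridge $\sigma$, and $D=\max_\sigma\deg(\sigma)$. Two distinct ridges are
\emph{neighbors}, written $\sigma\sim\sigma'$, if some facet contains both.
This facet is then unique, and a ridge has at most $kD$ neighbors. Homology
and cohomology are reduced. For a cochain $\phi\in C^{k-1}(X;\F_p)$, let
$d\phi$ be its coboundary and let $w(\phi)$ be the minimum of
$|\supp(\phi+d\psi)|$ over all $\psi\in C^{k-2}(X;\F_p)$.

The \emph{homological connectivity game} on $X$ with bias $b$ is played on
the facets of $X$, with the rules above, until no facet is free. Either
player may start. Let $Y$ be the union of the $(k-1)$-skeleton of $X$ and
the facets of Maker. Maker wins if $H_{k-1}(Y;\Z)=0$. Breaker
\emph{isolates} a ridge $\sigma$ if he claims all the facets that contain
it. The boundary of any of these facets is then a cycle that does not bound
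in $Y$, so that $H_{k-1}(Y;A)\ne0$ for every nonzero abelian group $A$.

\begin{theorem}\label{simplex}
Fix $k\ge1$ and $0<\eps<1$, and let $X$ be the $k$-skeleton of the simplex
on $n$ vertices. For all sufficiently large $n$, the homological
connectivity game on $X$ is won by
$$\begin{cases}
\text{Maker} & \text{if }\ b\le(1-\eps)\dfrac{n}{k\log n}\,,\\[3mm]
\text{Breaker} & \text{if }\ b\ge(1+\eps)\dfrac{n}{k\log n}\,.
\end{cases}$$
In the second case Breaker can isolate a ridge.
\end{theorem}

\noindent\textbf{Remarks:}\\
1. By the universal coefficient theorem, the threshold is the same for
every nonzero coefficient group. By the Hurewicz theorem, for $k\ge3$ it is
also the threshold for making $Y$ topologically $(k-1)$-connected.\\
2. For $k=1$ this is the theorem of Gebauer and Szab\'o. For $k\ge2$,
Beck's criterion \cite{Beck} combined with \cite[Theorem 1.2]{MW} shows
that Maker can kill the homology over a fixed finite field when
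$b\le(\log2-o(1))\,n/(k\log n)$. Theorem~\ref{simplex} removes the factor
$\log 2$ and covers all coefficient groups at once.

\medskip
The only property of the simplex that we use is isoperimetric. Call $X$ an
\emph{$\eta$-expander} if for every prime $p$ and every
$\phi\in C^{k-1}(X;\F_p)$
\begin{equation}\label{expansion}
|\supp(d\phi)|\ge\eta D\,w(\phi)\,.
\end{equation}
Define $b^*=b^*(X)>0$ by
\begin{equation}\label{bstar}
\sum_\sigma e^{-\deg(\sigma)/b^*}=1\,,
\end{equation}
where the sum is over all ridges. If each facet is retained with
probability $1-e^{-1/b^*}$, then the left hand side is the expected number
of ridges that lie in no retained facet.

\begin{theorem}\label{general}
Fix $k\ge1$, $\eta>0$ and $0<\eps<1$. Let $X$ range over a sequence of
$k$-dimensional $\eta$-expanders with $N\to\infty$ and $D/\log N\to\infty$.
Then for all sufficiently large $N$:
\begin{enumerate}
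\item[(i)] If $b\le(1-\eps)b^*$ then Maker wins the homological
connectivity game on $X$.
\item[(ii)] If $b\ge(1+\eps)b^*$ then Breaker can isolate a ridge.
\end{enumerate}
\end{theorem}

On the simplex one has $|\supp(d\phi)|\ge n\,w(\phi)/(k+1)$ for every
finite abelian coefficient group \cite[Proposition 2.1]{MW}, see also
\cite{Gro}. Its $k$-skeleton is therefore a $\frac1{k+1}$-expander with
$D=n-k$ and $b^*=(n-k)/\log\binom nk$, and Theorem~\ref{simplex} is a
special case of Theorem~\ref{general}.

Applying (\ref{expansion}) to the indicator of a ridge gives
$\deg(\sigma)\ge\eta D$. Together with (\ref{bstar}) this implies
\begin{equation}\label{size}
\frac{\eta D}{\log N}\le b^*\le\frac{D}{\log N}\,.
\end{equation}
In particular $b^*\to\infty$ and $b^*=o(D)$.

Part (ii) reduces quickly to the box game of Chv\'atal and Erd\H{o}s
\cite{CE}: given $\ell$ disjoint sets, each of size at most
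$(b-1)\log\ell$, Breaker can claim one of them entirely. Group the ridges
according to the value of $\lceil\deg(\sigma)/b^*\rceil$. By (\ref{size})
there are $O(\log N)$ values, all at least $\eta\log N$. By (\ref{bstar}),
for some value $j$ the corresponding class $R$ satisfies
$|R|=\Omega(e^j/\log N)$. Let $u=\lfloor|R|/\log^2N\rfloor$, so that
$\log u\ge(1-o(1))j$. The expected number of pairs of neighbors in a random
$u$-element subset of $R$ is at most
$$|R|\,kD\Bigl(\frac{u}{|R|}\Bigr)^2\le\frac{kDu}{\log^2N}=o(bu)\,.$$
Fix a subset $R'$ with at most this many pairs. Breaker begins by claiming
all free facets that contain two members of $R'$. This takes $o(u)$ rounds,
after which $\ell=(1-o(1))u$ members of $R'$ lie in no facet of Maker. The
free facets containing these ridges form $\ell$ disjoint sets, each of size
at most $jb^*\le(b-1)\log\ell$. Hence Breaker can isolate a ridge.

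Part (i) occupies the rest of the paper. A move of Breaker attacks $k+1$
ridges at once, and for $k\ge2$ even a very sparse set of ridges of the
simplex can contain a constant fraction of the neighbors of each of its
members. In Section~\ref{s:eligible} we show that Maker can nevertheless
cover every ridge many times, while keeping a wide choice of facets for
each move. In Section~\ref{s:supports} we count the supports of cocycles
that could survive these moves. In Section~\ref{s:proof} Maker eliminates
them, for all primes simultaneously, using a small fraction of his turns.
Implied constants depend only on $k,\eta,\eps$ and on further constants
chosen in terms of these, and $N$ is always assumed to be large.

\section{A lower bound on the number of eligible facets}\label{s:eligible}

From now on $b=(1-\eps)b^*$, and Breaker may claim any number of facets up
to $b$ in each round. Put
$$\delta=\frac{\eps\eta}{6}\,,\qquad q=\Bigl\lceil\frac8\eps\Bigr\rceil\,,
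\qquad B=(q+2)b\,.$$
A round consists of a move of Maker followed by a move of Breaker. The
rounds are divided into consecutive \emph{blocks} of $q+2$ rounds, so
Breaker claims at most $B=o(D)$ facets in a block. If Breaker starts, his
opening move belongs to no block.

Maker plays by \emph{selecting} facets that do not belong to Breaker. He
claims the selected facet if it is free. If it is already his, or if he has
nothing to select, he claims an arbitrary free facet. It is convenient to
let the rounds and the selections continue after all facets have been
claimed. In any case, every selected facet lies in $Y$.

Let $r$ be a fixed positive integer. A facet is \emph{eligible} for a ridge
$\sigma$ if it contains $\sigma$, does not belong to Breaker, and was not
selected in an earlier service of $\sigma$. To \emph{serve} $\sigma$ is to
select a facet eligible for $\sigma$. Let $s_\sigma$ be the number of times
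that $\sigma$ has been served so far, and call $\sigma$ \emph{open} if
$s_\sigma<r$. In each of the rounds $2,\ldots,q+2$ of a block, Maker serves
an open ridge if there is one. The first round of each block is reserved
for Section~\ref{s:proof}.

\begin{proposition}\label{eligible}
Maker can choose the ridges to be served so that at all times every open
ridge has at least $\delta D$ eligible facets. This holds whichever
eligible facets are selected, and whatever Maker does in the first rounds
of the blocks.
\end{proposition}

In the proof, a service for which there is no eligible facet is counted as
performed. The proposition shows that this never occurs.

A ridge becomes \emph{exposed} if, while it is still open, Breaker has
claimed at least $\delta D$ facets containing it, not counting his opening
move. It then remains exposed. The second rounds of the blocks are used to
keep the exposed ridges apart.

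\begin{claim}\label{exposed}
Maker can choose the ridges served in the second rounds so that every ridge
has only $o(D)$ neighbors that ever become exposed.
\end{claim}

\begin{proof}
We use a potential function in the manner of \cite{ES,Beck}. At the
beginning of a block let
$$h_\sigma=\sum_{\sigma'\sim\sigma}(r-s_{\sigma'})\le rkD\,.$$
Let $y_\sigma$ be the number of pairs $(\sigma',\tau)$ such that
$\sigma'\sim\sigma$, the facet $\tau$ contains $\sigma'$, and Breaker
claimed $\tau$ in an earlier block at whose beginning $\sigma'$ was open.
With $\mu=\frac1{4(k+1)B}$ define
$$f_\sigma=2^{h_\sigma}e^{\mu y_\sigma}\,,\qquad
F(\sigma')=\sum_{\sigma\sim\sigma'}f_\sigma\,.$$
If no ridge is open, these quantities no longer change. Otherwise, in the
second round Maker serves an open ridge $\sigma_0$ for which $F(\sigma_0)$
is largest.

Let $\Delta_\sigma$ be the increase of $y_\sigma$ during the block. Breaker
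claims at most $B$ facets, each containing at most $k+1$ open ridges. Hence
$$\Delta_\sigma\le(k+1)B\,,\qquad
\sum_\sigma f_\sigma\Delta_\sigma\le(k+1)B\,F(\sigma_0)\,.$$
On the other hand, $h_\sigma$ never increases, and it decreases for every
$\sigma\sim\sigma_0$. Since $e^x\le1+2x$ for $0\le x\le1$, the change of
$\sum_\sigma f_\sigma$ during the block is at most
$$-\tfrac12F(\sigma_0)+2\mu\sum_\sigma f_\sigma\Delta_\sigma\le0\,.$$
Thus $e^{\mu y_\sigma}\le N2^{rkD}$ at the beginning of every block, and so
$$y_\sigma=O\bigl(B(\log N+D)\bigr)=o(D^2)\,.$$
Each neighbor of $\sigma$ that becomes exposed contributes at least
$\delta D$ to $y_\sigma$ from the next block on. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eligible}]
The second rounds are played as in Claim~\ref{exposed}. In the remaining
rounds Maker serves the most endangered ridge, as in \cite{GS}, but he
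counts each facet of Breaker against one ridge only.

Whenever Breaker claims a facet that contains a ridge which is already
exposed, we \emph{charge} this facet to one such ridge. Each ridge has a
counter $c_\sigma$, initially zero. Put $\beta=(1-\eps/2)b^*$ and
$$u_\sigma=\Bigl(\frac\eps4\Bigr)^{s_\sigma}
\exp\Bigl(\frac{c_\sigma}{\beta}-\frac{\deg(\sigma)}{b^*}\Bigr)\,,\qquad
U=\sum_{\sigma\ \mathrm{open}}u_\sigma\,.$$
In each of the rounds $3,\ldots,q+2$ of a block, Maker first increases
every $c_\sigma$ by $1/q$ times the number of facets charged to $\sigma$ in
the preceding block. He then serves an open ridge for which $u_\sigma$ is
largest. Let $M$ be this largest value.

The update multiplies each $u_\sigma$ by some $e^{x_\sigma}$, where
$x_\sigma\ge0$ and
$$\sum_\sigma x_\sigma\le\frac{B}{q\beta}
\le\frac{(1+\eps/4)(1-\eps)}{1-\eps/2}\le1-\frac\eps4\,.$$
It therefore increases $U$ by at most
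$\sum_\sigma(1-e^{-x_\sigma})M\le(1-\eps/4)M$. The service that follows
decreases $U$ by at least $(1-\eps/4)M$. Nothing else increases $U$, and
initially $U=1$ by (\ref{bstar}). Regarding an update and the subsequent
service as a single step, we have $U\le1$ at all times. Consequently every
open ridge satisfies
\begin{equation}\label{counter}
c_\sigma\le\Bigl(1-\frac\eps2\Bigr)\deg(\sigma)+\beta r\log\frac4\eps
\le\deg(\sigma)-3\delta D+o(D)\,.
\end{equation}

Now consider the facets of Breaker that contain an open ridge $\sigma$. At
most $b+\delta D+1$ of them were claimed when $\sigma$ was not yet exposed.
Each of the others was charged either to $\sigma$ or to an exposed neighbor
of $\sigma$. At most $c_\sigma+2B$ were charged to $\sigma$, since only the
charges of the current and the preceding block can be missing from the
counter. By Claim~\ref{exposed} only $o(D)$ were charged to neighbors,
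since each neighbor lies in a single facet with $\sigma$. By
(\ref{counter}), at least $2\delta D-o(D)$ facets containing $\sigma$ do
not belong to Breaker, and all but at most $r$ of these are eligible.
\end{proof}

\section{The weighted number of supports}\label{s:supports}

For a set $S$ of ridges and $\sigma\in S$, let $t_S(\sigma)$ be the number
of neighbors of $\sigma$ in $S$, and let
$$\theta_S(\sigma)=\min\Bigl\{1,\frac{t_S(\sigma)}{\delta D}\Bigr\}\,.$$
If a facet is chosen uniformly from at least $\delta D$ facets containing
$\sigma$, then it contains a second member of $S$ with probability at most
$\theta_S(\sigma)$. Let $\cS$ be the family of all nonempty sets $S$ of
ridges such that $t_S(\sigma)\ge r$ for every $\sigma\in S$, and let
$\cS(m)=\{S\in\cS:|S|=m\}$.

\begin{proposition}\label{count}
Fix $0<\gamma<1$ and let $r=\lceil64/\gamma^2\rceil$. If $N$ is
sufficiently large, then for all $m\ge1$
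\begin{equation}\label{weighted}
\sum_{S\in\cS(m)}\ \prod_{\sigma\in S}\theta_S(\sigma)^r\le N^{\gamma m}\,.
\end{equation}
\end{proposition}

The proof encodes most of $S$ by a small subset that dominates it, a
technique of Meshulam and Wallach \cite[Claim 3.2]{MW}. Put
$$\alpha=\frac\gamma8\,,\qquad t=\max\{r,\ \delta DN^{-\alpha}\}\,,$$
so that $t\ge r\ge\alpha^{-2}$. Call $\sigma\in S$ \emph{light} if
$t_S(\sigma)<t$, and \emph{heavy} otherwise. For a set $A$ of ridges, let
$\Gamma(A)$ be the set of all ridges of $X$ that have a neighbor in $A$.

\begin{claim}\label{dominate}
Every $S\in\cS(m)$ has a subset $A$ of size at most $3m/(\alpha t)$ such
that at most $3\alpha m$ heavy members of $S$ lie outside $\Gamma(A)$.
\end{claim}

\begin{proof}
Put each member of $S$ in $A$ independently with probability
$1/(\alpha t)\le\alpha$. The expected size of $A$ is $m/(\alpha t)$. A
heavy member of $S$ lies outside $\Gamma(A)$ with probability at most
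$$\Bigl(1-\frac1{\alpha t}\Bigr)^t\le e^{-1/\alpha}\le\alpha\,.$$
By Markov's inequality, each of the two requirements fails with probability
at most $1/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
For each $S\in\cS(m)$ fix a subset $A$ as in Claim~\ref{dominate}. Let $P$
be the set of light members of $S$, and let $Q$ be the set of heavy members
outside $\Gamma(A)$. Then $S=P\cup Q\cup(S\cap\Gamma(A))$, so $S$ is
determined by the quadruple
$$\bigl(P,\ Q,\ A,\ S\cap\Gamma(A)\bigr)\,.$$

If $\sigma$ is light then $r\le t_S(\sigma)<t$, hence
$t=\delta DN^{-\alpha}$ and
$\theta_S(\sigma)^r\le N^{-\alpha r}\le N^{-1}$. The term of $S$ in
(\ref{weighted}) is therefore at most $N^{-|P|}$. The sum of $N^{-|P|}$
over all sets $P$ of ridges is $(1+1/N)^N\le e$.

The sets $Q$ and $A$ have at most $3\alpha m$ elements, so there are at
most $(N+1)^{3\alpha m}$ possibilities for each. Finally,
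$$|\Gamma(A)|\le kD\cdot\frac{3m}{\alpha t}\le cN^\alpha m\,,\qquad
c=\frac{3k}{\alpha\delta}\,,$$
so for a given $A$ there are at most $(ecN^\alpha)^m$ subsets of
$\Gamma(A)$ of size at most $m$. Altogether, the sum in (\ref{weighted}) is
at most
$$e\,(N+1)^{6\alpha m}\,(ecN^\alpha)^m\le N^{8\alpha m}=N^{\gamma m}\,.
\eqno\qed$$
\renewcommand{\qed}{}
\end{proof}

\section{Proof of Theorem \ref{general}}\label{s:proof}

It remains to prove part (i). To treat all primes together we work with
supports instead of cochains, as in \cite{NP}. We also need the following
form of the determinant bound on torsion used in \cite{Kal,HKP}.

\begin{claim}\label{chain}
Let $v_1,\ldots,v_\ell\in\Z^m$ have Euclidean norm at most $\sqrt{k+1}$,
and suppose that no $v_i$ lies in the group generated by
$v_1,\ldots,v_{i-1}$. Then $\ell\le(k+1)m$.
\end{claim}

\begin{proof}
Let $V_i$ be the covolume of the lattice generated by $v_1,\ldots,v_i$ in
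its real span, with $V_0=1$. Since $V_i^2$ is the Gram determinant of
independent integer vectors, $V_i\ge1$. At most $m$ of the vectors increase
the rank, and for these $V_i\le\sqrt{k+1}\,V_{i-1}$. For the others the old
lattice has index at least $2$ in the new one, so $V_i\le V_{i-1}/2$. Hence
$2^{\ell-m}\le(k+1)^{m/2}\le2^{km}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
Let
$$\gamma=\frac{\eta}{16(q+2)}\,,\qquad
r=\Bigl\lceil\frac{64}{\gamma^2}\Bigr\rceil\,,\qquad
\lambda=\frac1{4B}\,.$$
Note that $\eta\le1$, since $\eta D\le\deg(\sigma)\le D$, and so
$\gamma<1$. Maker chooses the ridges to be served according to
Proposition~\ref{eligible}. We have to specify the facets that he selects.

Let $S\in\cS$. At any moment, put $z_S=0$ if some service of a member of
$S$ has selected a facet containing no other member of $S$. Otherwise put
$$z_S=\prod_{\sigma\in S}\theta_S(\sigma)^{\,r-s_\sigma}\,.$$
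For a facet $\tau$, let $\partial_S\tau\in\Z^S$ be the restriction of its
boundary to the coordinates in $S$. At the beginning of each block define:
\begin{itemize}
\item $L_S$, the group generated by the vectors $\partial_S\tau$, where
$\tau$ ranges over the facets selected in the first rounds of the earlier
blocks;
\item $T_S=\{\tau:\partial_S\tau\notin L_S\}$;
\item $\ell_S$, the number of earlier blocks in which $L_S$ has grown;
\item $x_S$, the number of facets $\tau$ such that Breaker claimed $\tau$
in an earlier block in which no member of $S$ was served, and $\tau\in T_S$
at the beginning of that block.
\end{itemize}
By Claim~\ref{chain}, $\ell_S\le(k+1)|S|$. Put
$$g_S=2^{(k+1)|S|-\ell_S}
\exp\Bigl(\lambda\bigl(x_S-\tfrac12\eta D|S|\bigr)\Bigr)\,,$$
$$\Phi=\sum_{S\in\cS}z_Sg_S\,,\qquad
G(\tau)=\sum_{S\in\cS:\ \tau\in T_S}z_Sg_S\,.$$

In the first round of the block, Maker selects a facet $\tau_0$ that
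maximizes $G$ among all facets not belonging to Breaker. Let $a_S=g_S/2$ if
$\tau_0\in T_S$, and $a_S=g_S$ otherwise. These coefficients are kept fixed
until the end of the block. In each service of the block, Maker selects an
eligible facet that minimizes the resulting value of $\sum_Sa_Sz_S$. (This
is a derandomized version of the random choice made in \cite{Kri}.) We show
in three steps that this strategy wins.

\medskip\noindent
(a) \emph{Initially $\Phi<1$.} By (\ref{size}),
$$\frac{\lambda\eta D}{2}=\frac{\eta D}{8(q+2)b}\ge2\gamma\log N\,.$$
Hence by Proposition~\ref{count}, at the beginning of the first block
$$\Phi\le\sum_{m\ge1}N^{\gamma m}\,2^{(k+1)m}N^{-2\gamma m}=o(1)\,.$$

\medskip\noindent
(b) \emph{$\Phi$ does not increase from one block to the next.} Suppose
that $\sigma$ is served by a uniformly random eligible facet. By
Proposition~\ref{eligible} there are at least $\delta D$ of these. If
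$\sigma\notin S$ then $z_S$ is unchanged. If $\sigma\in S$ then $z_S$ is
divided by $\theta_S(\sigma)$ with probability at most $\theta_S(\sigma)$,
and becomes zero otherwise. So the expectation of $\sum_Sa_Sz_S$ does not
increase, and therefore the choice made by Maker does not increase this
sum.

Let unprimed and primed letters denote values at the beginning of the
present block and of the next block, respectively. We have shown that
\begin{equation}\label{services}
\sum_Sa_Sz'_S\le\sum_Sa_Sz_S=\Phi-\tfrac12G(\tau_0)\,.
\end{equation}
Put $\Delta_S=x'_S-x_S\le B$. The group $L_S$ grows exactly when
$\tau_0\in T_S$, hence
$$g'_S=a_Se^{\lambda\Delta_S}\le a_S+2\lambda\Delta_Sg_S\,.$$
If $\Delta_S>0$ then no member of $S$ was served in the block, so
$z'_S=z_S$. It follows that
\begin{equation}\label{oneset}
z'_Sg'_S\le a_Sz'_S+2\lambda\Delta_Sz_Sg_S\,.
\end{equation}
Every facet $\tau$ that Breaker claims in the block was free when $\tau_0$
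was selected, so $G(\tau)\le G(\tau_0)$. Therefore
$\sum_S\Delta_Sz_Sg_S\le B\,G(\tau_0)$. Summing (\ref{oneset}) and using
(\ref{services}) gives
$$\Phi'\le\Phi-\tfrac12G(\tau_0)+2\lambda B\,G(\tau_0)=\Phi\,.$$

\medskip\noindent
(c) \emph{If Maker loses then eventually $\Phi\ge1$.} Consider a block that
begins after all facets have been claimed and every ridge has been served
$r$ times. Suppose that $H_{k-1}(Y;\Z)\ne0$. This group is finitely
generated, so it maps onto $\F_p$ for some prime $p$, and then
$H^{k-1}(Y;\F_p)\ne0$. As $X$ and $Y$ have the same $(k-1)$-skeleton, there
is a cochain $\phi\in C^{k-1}(X;\F_p)$ that is not a coboundary, and such
that $d\phi$ vanishes on all facets of Maker. After adding a coboundary we
may assume that $S=\supp(\phi)$ satisfies $|S|=w(\phi)\ge1$.

A facet $\tau$ that contains exactly one member of $S$ has
$d\phi(\tau)\ne0$, so it does not belong to Maker. Hence for every
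$\sigma\in S$, each of the $r$ distinct facets selected in the services of
$\sigma$ contains another member of $S$. These facets yield $r$ distinct
neighbors of $\sigma$ in $S$. Thus $S\in\cS$ and $z_S=1$.

The values of $\phi$ define a homomorphism $\Z^S\to\F_p$ that sends
$\partial_S\tau$ to $d\phi(\tau)$. It vanishes on $L_S$ at all times.
Consequently every facet in $\supp(d\phi)$ belongs to $T_S$ throughout the
game, and every such facet was claimed by Breaker. At most $b$ of them were
claimed in his opening move, and at most $r|S|B$ in blocks in which a
member of $S$ was served. By (\ref{expansion}),
$$x_S\ge\eta D|S|-b-r|S|B\ge\tfrac12\eta D|S|\,.$$
Hence $\Phi\ge z_Sg_S\ge1$. This contradicts (a) and (b), so Maker wins.
\end{proof}

\section{Concluding Remarks}

On a coboundary expander of superlogarithmic degree, the bias that Breaker
needs in order to keep $H_{k-1}(Y;\Z)$ nonzero is asymptotically the bias
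that he needs in order to isolate a ridge. The proof gives no useful bound
on the error term. For the simplex it would be interesting to find the
second order term of the threshold bias, and to decide whether it depends
on the coefficient group.

For $k=2$ the vanishing of $H_1(Y;\Z)$ does not imply that $Y$ is simply
connected, and Theorem~\ref{simplex} gives only an upper bound on the bias
at which Maker can achieve $\pi_1(Y)=1$. Does the random graph intuition
hold for this game as well?

\end{document}
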